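\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hnc}{H_{\mathrm{nc}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp moderate deviations for coefficients]{Sharp moderate deviations for the coefficients of random walks on the general linear group, with and without proximality}
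\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a strongly irreducible random walk on $\GL(d,\R)$ with an exponential moment. For proximal walks, Xiao, Grama and Liu proved Cram\'er type expansions for $\log|\langle f,G_nv\rangle|$ with relative error $o(1)$ when $t=o(\sqrt n)$. We obtain the optimal error $O((1+t)/\sqrt n)$ for all $0\le t\le c\sqrt n$. We then drop proximality and give a necessary and sufficient condition for each of the two tail expansions. Both hold with the optimal error if the non-compact part of the Zariski closure acts irreducibly, or if the walk induced on its compact part has a spectral gap. The upper one holds with the optimal error for every non-degenerate absolutely strongly irreducible walk. For similarities of $\R^3$, the lower one is equivalent to a spectral gap in $\SO(3)$. For the norm and the spectral radius, no extra condition is needed.
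\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and objectives}
Let $(g_n)_{n\ge1}$ be independent random elements of $\GL(V)$, $V=\R^d$, with common law $\mu$, and let $G_n=g_n\cdots g_1$. The study of the coefficients $\langle f,G_nv\rangle$, where $v\in V$ and $f\in V^*$, goes back to Furstenberg and Kesten \cite{FK60}. For invertible matrices it is usually carried out under three hypotheses: an exponential moment, strong irreducibility and proximality. Under these, one has the law of large numbers and the central limit theorem \cite{GR85,BQ16b}, the Berry--Esseen bound \cite{DKW21}, the first-order Edgeworth expansion \cite{XGL22a} and precise large deviations \cite{XGL23}. In the same setting, Xiao, Grama and Liu \cite{XGL22} showed that, uniformly in $t\in[0,o(\sqrt n)]$ and in unit vectors $f,v$,
\begin{equation}\label{intro}
\frac{\bP\big(\log|\langle f,G_nv\rangle|-n\lambda_1\ge\sqrt n\sigma t\big)}{1-\Phi(t)}
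=e^{\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}\big[1+o(1)\big],
\end{equation}
together with the analogue for the lower tail. Here $\lambda_1$ is the first Lyapunov exponent, $\sigma^2$ the asymptotic variance, $\Phi$ the standard normal distribution function and $\zeta$ the Cram\'er series.

For sums of independent variables \cite{Pet75}, and for $\log\|G_nv\|$ in the proximal case \cite{XGL19}, the relative error is $O((1+t)/\sqrt n)$. Recent work has weakened the moment or dependence assumptions for norms and stationary sums \cite{CSXZ26,Jir26}, replaced irreducibility by simplicity of the top exponent \cite{BM26}, and established the local limit theorem for the operator norm \cite{GQX26}. For Berry--Esseen bounds for the spectral radius, with a logarithmic loss, see \cite{XGL21,CDMP21}. To our knowledge, no rate was known in \eqref{intro}, and no such expansion was known without proximality.

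Our first objective is to prove \eqref{intro} and its lower tail version with the error $O((1+t)/\sqrt n)$ for $0\le t\le c\sqrt n$, under the hypotheses of \cite{XGL22} and with the same target functions (Theorem \ref{ThmProx}).

Our second and main objective is to remove proximality. Benoist and Quint \cite{BQ16b} suggested that absolute strong irreducibility should be enough for the basic limit laws of the coefficients. The simplest guess, that strong irreducibility alone gives both expansions, is false. We find the exact condition for each tail (Theorem \ref{ThmIff}) and verify it from the Zariski closure of the walk (Theorem \ref{ThmGeo}). In particular, the upper tail expansion holds with the optimal error in the whole range for all non-degenerate absolutely strongly irreducible walks. For the lower tail of such walks, when there are compact factors not known to have a spectral gap, we reach only $t\le cn^{1/10}$. Reaching the whole range for all of them would prove the spectral gap conjecture for $\SO(3)$, which is open (Proposition \ref{PropEx}).

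\subsection{Proof strategy}
The proof in \cite{XGL22} uses a partition of unity on the projective space and Fourier analysis of each piece. We compare events instead. If the coefficient and $\|G_n\|$ lie on opposite sides of the threshold, and the norm exceeds it by a factor $e^k$, then the coefficient is $e^k$ times smaller than the norm. We split off blocks of length proportional to $k$ at both ends of the product, as is usual in regularity estimates \cite{BQ16b}. The end blocks make this event unlikely whatever the middle block is, and the middle block contributes a local probability of order $n^{-1/2}$ times the Cram\'er factor. Summing over $k$ transfers the expansion of \cite{XGL19} with no loss.

The only further input is a bound on $\bP(|\langle f,G_nv\rangle|\le e^{-Bn})$ for one large constant $B$. To prove it without proximality, we first reduce to the probability that $G_n$ maps a given subspace close to another given subspace. This step is a quantitative form of Furstenberg's argument \cite{Fur63} that stationary measures do not charge subspaces. We then split the exterior powers of $V$ into two parts. On the non-compact part, $G_n$ and $G_n^{-1}$ both expand any given vector with high probability, and a matrix cannot do both while mapping one given line close to another. On the compact part we use harmonic analysis and a theorem of Varj\'u \cite{Var13}. For the regularity of stationary measures near points, rather than hyperplanes, under very general assumptions, see \cite{GKM22}.

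\section{Main results}

\subsection{Notation and conditions}
Let $d\ge2$. We equip $V$, $V^*$ and the exterior powers of $V$ with their Euclidean norms. Unless stated otherwise, $f\in V^*$ and $v\in V$ are unit vectors. The letters $c,C$ denote positive constants which depend only on $\mu$ and on parameters fixed beforehand. Let $N(g)=\max\{\|g\|,\|g^{-1}\|\}$, and let $\Gamma_\mu$ be the closed subsemigroup of $\GL(V)$ generated by $\supp\mu$. A set of matrices is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. It is \emph{proximal} if one of its elements has a simple eigenvalue which strictly dominates the others in modulus.

\begin{condition}\label{A1}
There is $\ee>0$ such that $\int N(g)^\ee\mu(dg)<\infty$.
\end{condition}

If $\Gamma_\mu$ is strongly irreducible and \ref{A1} holds, then
\[
\Lambda(s)=\lim_{n\to\infty}\tfrac1n\log\bE\|G_n\|^s,\qquad s\ge0\text{ small},
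\]
extends holomorphically to a neighbourhood of $0$; see Section \ref{SecKnown}. Put $\lambda_1=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$.

\begin{condition}\label{A2}
The semigroup $\Gamma_\mu$ is strongly irreducible, and $\sigma>0$.
\end{condition}

The requirement $\sigma>0$ is automatic if $\Gamma_\mu$ is proximal \cite{LeP82}, and more generally if it is unbounded in $\mathrm{PGL}(V)$ \cite{BQ16}. The Cram\'er series $\zeta$ is defined near $0$ by
\begin{equation}\label{zeta}
s\Lambda'(s)-\Lambda(s)=\tfrac12u^2-u^3\zeta(u),\qquad\text{where }\ \Lambda'(s)=\lambda_1+\sigma u .
\end{equation}
For $t\ge0$ set
\begin{align*}
\Theta_n^\pm(t)&=[1-\Phi(t)]\exp\Big(\pm\frac{t^3}{\sqrt n}\zeta\Big(\pm\frac t{\sqrt n}\Big)\Big),\\
\Delta_n^\pm(t)&=\sup_{f,v}\bigg|\frac{\bP\big(\pm(\log|\langle f,G_nv\rangle|-n\lambda_1)\ge\sqrt n\sigma t\big)}{\Theta_n^\pm(t)}-1\bigg|,
\end{align*}
with $\log0=-\infty$. We say that the upper (sign $+$) or lower (sign $-$) expansion \emph{holds} if $\sup_{t\le t_n}\Delta_n^\pm(t)\to0$ for every sequence $t_n=o(\sqrt n)$. We say that it \emph{holds in the sharp form} if there are $c,C>0$ such that
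\begin{equation}\label{sharp}
\Delta_n^\pm(t)\le C\,\frac{1+t}{\sqrt n}\qquad\text{for all }n\ge1,\ 0\le t\le c\sqrt n .
\end{equation}

The next two conditions will turn out to be necessary and sufficient. Let $\Gamma_\mu^0$ be the group generated by the matrices $g^{-1}h$, where $g$ and $h$ are products of the same number of elements of $\supp\mu$. For $B>0$ put
\[
p_n(B)=\sup_{f,v}\bP\big(|\langle f,G_nv\rangle|\le e^{-Bn}\big).
\]

\begin{condition}[Aperiodicity]\label{A3}
The group $\Gamma_\mu^0$ is strongly irreducible.
\end{condition}

\begin{condition}[Non-concentration]\label{A4}
There are $B,c,C>0$ such that $p_n(B)\le Ce^{-cn}$ for all $n\ge1$.
\end{condition}

Condition \ref{A3} excludes, for instance, random multiples of one fixed irrational rotation of $\R^2$.

\subsection{Moderate deviation expansions}
We begin with the setting of \cite{XGL22}. Let $\mathscr B_\gamma$ be the space of $\gamma$-H\"older functions on the projective space $\bP(V)$, with its usual norm $\|\cdot\|_\gamma$. In the proximal case, $\nu$ denotes the unique stationary probability measure on $\bP(V)$.

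\begin{theorem}\label{ThmProx}
Assume \ref{A1} and that $\Gamma_\mu$ is strongly irreducible and proximal. There are $\gamma,c,C>0$ such that for all $n\ge1$, $0\le t\le c\sqrt n$, $\varphi\in\mathscr B_\gamma$, $f$ and $x=\R v$,
\[
\bigg|\frac{\bE\big[\varphi(G_n\cdot x)\mathds 1_{\{\pm(\log|\langle f,G_nv\rangle|-n\lambda_1)\ge\sqrt n\sigma t\}}\big]}{\Theta_n^\pm(t)}-\nu(\varphi)\bigg|
\le C\|\varphi\|_\gamma\frac{1+t}{\sqrt n}.
\]
\end{theorem}

From now on, proximality is not assumed.

\begin{theorem}\label{ThmIff}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}
\item The upper expansion holds if and only if \ref{A3} holds.
\item The lower expansion holds if and only if \ref{A4} holds. In that case both expansions hold in the sharp form \eqref{sharp}.
\end{enumerate}
\end{theorem}

\subsection{The role of the Zariski closure}\label{SecZar}
Put $\bar g=|\det g|^{-1/d}g$, and let $H$ be the Zariski closure of $\{\bar g:g\in\Gamma_\mu\}$ in $\GL(V)$. This is a group with finitely many connected components in the usual topology. By strong irreducibility, its identity component $H^\circ$ acts irreducibly on $V$. Hence its Lie algebra is reductive. By Schur's lemma and the determinant condition, the centre of this algebra is $0$ or $\R J$ with $J^2=-1$. In particular, $H^\circ$ is semisimple if $d$ is odd, or if $\Gamma_\mu$ is \emph{absolutely strongly irreducible}, that is, strongly irreducible on $V\otimes\mathbb C$.

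Let $\Hnc$ be the product of the non-compact simple factors of $H^\circ$. It is normal in $H$, and $H^\circ$ is the product of $\Hnc$ and a compact connected group commuting with it. Thus the finite-dimensional representations of $H$ are completely reducible. The group $H$ acts on the $\Hnc$-fixed vectors of $\bigoplus_j\wedge^jV$, and its image $K$ in the linear group of this space is compact. Let $\mu_K$ be the law of the image of $\bar g_1$ in $K$. We say that $\mu_K$ \emph{has a spectral gap} if the operator
\[
T\psi(h)=\int_K\psi(gh)\,\mu_K(dg)
\]
has spectral radius less than $1$ on the orthogonal complement of $L^2(K/K^\circ)$ in $L^2(K)$.

\begin{theorem}\label{ThmGeo}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}
\item If $\Hnc$ acts irreducibly on $V$, or if $\mu_K$ has a spectral gap, then \ref{A4} holds. Hence both expansions hold in the sharp form.
\item If $H^\circ$ is semisimple, then the upper expansion holds in the sharp form, and $\Delta_n^-(t)\le C(1+t)/\sqrt n$ for $n\ge1$ and $0\le t\le cn^{1/10}$.
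\end{enumerate}
\end{theorem}

Part (1) applies whenever $H^\circ$ is semisimple without compact factors. Non-proximal examples are $\mathrm{SL}(m,\mathbb C)$ on $\R^{2m}$ and $\mathrm{SL}(m,\mathbb H)$ on $\R^{4m}$ for $m\ge2$, and the adjoint representation of $\SO(m,1)$ for $m\ge3$. It also applies if $K$ is connected and simple and the adjoint matrices of the elements of $\supp\mu_K$ have algebraic entries in a fixed basis \cite{BG08,BdS16}.

The proof also shows that
\begin{equation}\label{regul}
\bP\big(|\langle f,G_nv\rangle|\le e^{-k}\|G_n\|\big)\le Ce^{-ck^\beta},\qquad1\le k\le n,
\end{equation}
with $\beta=1$ in case (1) and $\beta=1/3$ in case (2). In both cases, the Borel--Cantelli lemma then gives $\frac1n\log|\langle f,G_nv\rangle|\to\lambda_1$ almost surely.

The following examples mark the limits of these results.

\begin{proposition}\label{PropEx}
Let $\mu$ be the law of $e^\xi O$, where $\xi$ is standard normal and $O$ is an independent element of $\SO(d)$ with law $\mu_0$.
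\begin{enumerate}
\item If $\mu_0$ is the Haar measure, then $\Delta_n^\pm(t)\ge c(1+t)/\sqrt n$ for $0\le t\le\sqrt n$. Thus the order in \eqref{sharp} cannot be improved in general.
\item Let $d=2$ and let $O$ be the rotation by $\pm\theta$ with equal probabilities, where $\theta/\pi\notin\mathbb Q$. Then \ref{A1}--\ref{A3} hold, but the lower expansion fails. Given any sequence $\ee_n\to0$, one can choose $\theta$ so that $\Delta_n^+(0)\ge\ee_n$ infinitely often.
\item Let $d=3$, and let $\mu_0$ be symmetric with support generating a dense subgroup of $\SO(3)$. The lower expansion holds if and only if $\mu_0$ has a spectral gap.
\end{enumerate}
\end{proposition}

The spectral gap conjecture asserts that every $\mu_0$ as in (3) has a spectral gap; see \cite{BdS16}. We do not settle it.

\subsection{Norms and spectral radius}
Let $\rho(g)$ be the spectral radius of $g$. For the following quantities, compact factors cause no difficulty.

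\begin{theorem}\label{ThmNorm}
Assume \ref{A1} and \ref{A2}. Both expansions hold in the sharp form when $|\langle f,G_nv\rangle|$ is replaced by $\|G_n\|$, by $\rho(G_n)$, or by $\|G_nv\|$ (uniformly in $v$).
\end{theorem}

\section{Proof of the expansions from non-concentration}

We assume \ref{A1} and \ref{A2} until the end of the paper. Put $R_n=\log\|G_n\|$ and $\ell_n=\sum_{i=1}^n\log N(g_i)$. Since $\bE e^{\ee\ell_n}\le C^n$, we can fix $B_0\ge1$ such that
\begin{equation}\label{moment}
\bE\big[e^{\ee\ell_n/2}\mathds 1_{\{\ell_n\ge B_0n\}}\big]\le e^{-n},\qquad n\ge1 .
\end{equation}

\subsection{A proximal representation}\label{SecKnown}
We collect the known results that we use in this section.

\begin{lemma}[{\cite[Lemma 4.36]{BQ16b}}]\label{LemRep}
There are an integer $r\ge1$ and a subquotient $\wt V$ of $\wedge^rV$ on which $\Gamma_\mu$ acts strongly irreducibly and proximally, such that the action $\wt g$ of $g\in\Gamma_\mu$ on $\wt V$ satisfies
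\[
C^{-1}\|g\|^r\le\|\wt g\|\le\|g\|^r .
\]
If $\Gamma_\mu$ is proximal, then $r=1$ and $\wt V=V$.
\end{lemma}

Note that $N(\wt g)\le N(g)^r$. For a unit vector $w\in\wt V$ let $S_n^w=r^{-1}\log\|\wt G_nw\|$. If $(w_i)$ is an orthonormal basis of $\wt V$, then
\begin{equation}\label{max}
\big|R_n-\max_iS_n^{w_i}\big|\le C.
\end{equation}

\begin{lemma}[\cite{LeP82,BQ16b,XGL19}]\label{LemKnown}
The following hold uniformly in unit vectors $w\in\wt V$ and $\phi\in\wt V^*$.
\begin{enumerate}
\item[(a)] There are a function $\Lambda$, holomorphic near $0$ and real on the real axis, and $\vartheta<1$ such that $\bE e^{zS_n^w}=e^{n\Lambda(z)}b(z,w)+O(\vartheta^n)$ for small $z\in\mathbb C$. Here $\Lambda(0)=0$, the function $b$ is bounded, and $b(z,w)\ge c$ for real $z$.
\item[(b)] Let $\nu$ be the stationary measure on $\bP(\wt V)$. There is $\gamma>0$ such that, uniformly in $t\in[0,o(\sqrt n)]$ and in $\gamma$-H\"older functions $\varphi$ on $\bP(\wt V)$,
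\[
\bE\big[\varphi(\R\wt G_nw)\mathds 1_{\{\pm(S_n^w-n\lambda_1)\ge\sqrt n\sigma t\}}\big]
=\Theta_n^\pm(t)\Big[\nu(\varphi)+\|\varphi\|_\gamma O\Big(\frac{1+t}{\sqrt n}\Big)\Big].
\]
\item[(c)] There is $\alpha>0$ such that, for every $\eta>0$ and some $c,C>0$,
\[
\bP\big(|\langle\phi,\wt G_kw\rangle|\le e^{-\eta k}\|\wt G_k\|\big)
+\bP\big(\|{\wedge^2}\wt G_k\|\ge e^{-\alpha k}\|\wt G_k\|^2\big)\le Ce^{-ck}.
\]
\end{enumerate}
\end{lemma}

Part (a) is the spectral gap of the transfer operator, and by \eqref{max} its function $\Lambda$ is the one defined in Section 2. Part (b) is the moderate deviation theorem of \cite{XGL19}; the factor $r^{-1}$ does not change the Cram\'er series. Part (c) collects standard large deviation estimates from \cite[Chapter 14]{BQ16b}. If $\dim\wt V=1$, then (a) and (c) are trivial and (b) is the Cram\'er--Petrov theorem \cite[Chapter VIII]{Pet75}.

We shall use the following observation twice.
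\begin{quote}
$(*)$ Suppose that $D(n,t)\ge0$ satisfies $\limsup_n\sup_{t\le t_n}D(n,t)<\infty$ for every sequence $t_n=o(\sqrt n)$. Then $D(n,t)\le C$ for all large $n$ and $0\le t\le c\sqrt n$.
\end{quote}
Otherwise there would be $n_j\uparrow\infty$ and $u_j\le\sqrt{n_j}/j$ with $D(n_j,u_j)\ge j$, which contradicts the assumption. By $(*)$, part (b) of Lemma \ref{LemKnown} is valid for $0\le t\le c\sqrt n$. Bounded values of $n$ are absorbed in the constant, here and below.

\subsection{A local upper bound}

\begin{lemma}\label{LemLocal}
There is $s_0\in(0,\ee/4)$ such that for $|s|\le s_0$, $n\ge1$, $b\in\R$ and $z\ge1$,
\[
\bP(|R_n-b|\le z)\le\frac{Cz}{\sqrt n}\,e^{n\Lambda(s)-sb+|s|z}.
\]
\end{lemma}

\begin{proof}
Since $\Lambda''(0)>0$, Lemma \ref{LemKnown}(a) gives, for $s_0$ small,
\[
\big|\bE e^{(s+iu)S_n^w}\big|\le Ce^{n\Lambda(s)-cnu^2},\qquad|s|,|u|\le s_0 .
\]
Take an integrable function $\chi\ge\mathds 1_{[0,1]}$ whose Fourier transform is supported in $[-s_0,s_0]$, for instance a multiple of a Fej\'er kernel. Fourier inversion gives $\bE[e^{sS_n^w}\chi(S_n^w-b)]\le Cn^{-1/2}e^{n\Lambda(s)}$. Therefore
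\[
\bP(S_n^w\in[b,b+1])\le Cn^{-1/2}e^{n\Lambda(s)-sb}.
\]
By \eqref{max}, the event $|R_n-b|\le z$ implies $|S_n^{w_i}-b|\le z+C$ for some $i$. It remains to cover this range by unit intervals.
\end{proof}

\subsection{Comparison with the operator norm}
Let $F$ be a measurable function on $\Gamma_\mu$ with $0\le F(g)\le\|g\|$. Let $G'$ and $G''$ be independent copies of $G_k$. We say that $F$ is \emph{controlled by} $(B,(q_k))$ if $q_k\ge e^{-k}$ and
\begin{equation}\label{control}
\sup_{h\in\Gamma_\mu}\bP\big(F(G''hG')\le e^{-Bk}\|h\|\big)\le q_k,\qquad k\ge1 .
\end{equation}
Put $X_n=\log F(G_n)$ and $D_n=R_n-X_n\in[0,\infty]$. The constants in this subsection depend only on $\mu$ and $B$.

\begin{lemma}\label{LemEnds}
Assume that $F$ is controlled by $(B,(q_k))$. There are $B_1>0$ and an integer $A\ge\max\{B_1+1,4\}$ such that for $1\le k\le n/4$, $|s|\le s_0$ and $b\in\R$,
\begin{align}
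\bP(D_n\ge Ak)&\le2q_k,\label{ends1}\\
\bP\big(R_n\in[b,b+k],\ D_n\ge Ak\big)&\le\frac{Ckq_k}{\sqrt n}\,e^{n\Lambda(s)-sb+B_1|s|k}.\label{ends2}
\end{align}
\end{lemma}

\begin{proof}
Write $G_n=G''hG'$, where $G'$ is the product of the first $k$ factors and $G''$ that of the last $k$. The middle block $h$ has length $n-2k\ge n/2$. Let $Z$ be the sum of $\log N(g_i)$ over the $2k$ outer factors. Then $Z$ has the law of $\ell_{2k}$, is independent of $h$, and $|R_n-\log\|h\||\le Z$. Take $A\ge B+2B_0$. If $Z<2B_0k$ and $D_n\ge Ak$, then
\begin{equation}\label{bad}
F(G''hG')\le e^{-Ak}\|G_n\|\le e^{-Bk}\|h\|.
\end{equation}
Given $h$, this has probability at most $q_k$. With \eqref{moment}, we obtain \eqref{ends1}.

If $R_n\in[b,b+k]$, then $|\log\|h\|-b|\le k+Z$. On $\{Z<2B_0k\}$ we condition on $h$ and use \eqref{bad}. On the complement we condition on the outer factors. Applying Lemma \ref{LemLocal} to $h$ in both cases, we bound the left side of \eqref{ends2} by
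\[
\frac C{\sqrt n}e^{(n-2k)\Lambda(s)-sb}\Big(ke^{(1+2B_0)|s|k}q_k+\bE\big[(k+Z)e^{|s|(k+Z)}\mathds 1_{\{Z\ge2B_0k\}}\big]\Big).
\]
By \eqref{moment} and $|s|\le\ee/4$, the expectation is at most $Cke^{|s|k}e^{-2k}$. Since $|\Lambda(s)|\le C|s|$, we get \eqref{ends2} with $B_1$ depending only on $\mu$. Finally we enlarge $A$ if necessary.
\end{proof}

Define the event
\[
\mathcal E_n^\pm(F,t)=\{X_n\le n\lambda_1\pm\sqrt n\sigma t\le R_n\}.
\]
Outside it, $X_n$ belongs to the corresponding tail if and only if $R_n$ does.

\begin{proposition}\label{PropComp}
Assume that $F$ is controlled by $(B,(q_k))$. For $0\le t\le c\sqrt n$ and $1\le m\le n/4$,
\begin{align}
\frac{\bP(\mathcal E_n^+(F,t))}{\Theta_n^+(t)}&\le C\frac{1+t}{\sqrt n}\Big(1+\sum_{k<m}kq_k\Big)+Cq_m,\label{compU}\\
\frac{\bP(\mathcal E_n^-(F,t))}{\Theta_n^-(t)}&\le C\frac{1+t}{\sqrt n}\Big(1+\sum_{k<m}kq_ke^{Ckt/\sqrt n}\Big)+C(1+t)e^{t^2}q_m.\label{compL}
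\end{align}
\end{proposition}

\begin{proof}
Let $a=n\lambda_1\pm\sqrt n\sigma t$ and let $s$ solve $\Lambda'(s)=a/n$. If $c$ is small, then $|s|\le s_0$ and $\pm s\asymp t/\sqrt n$. Put $Q=e^{n\Lambda(s)-sa}$. By \eqref{zeta} and the Gaussian tail estimate,
\begin{equation}\label{saddle}
Q\asymp(1+t)\Theta_n^\pm(t),\qquad e^{-t^2}\le Q\le e^{-t^2/4}.
\end{equation}
On $\mathcal E_n^\pm(F,t)$ we have $D_n\ge R_n-a\ge0$. Hence
\begin{align*}
\bP(\mathcal E_n^\pm(F,t))\le{}&\bP(R_n\in[a,a+A])+\sum_{k=1}^{m-1}\bP\big(R_n-a\in[Ak,Ak+A],\ D_n\ge Ak\big)\\
&+\bP(R_n\ge a+Am,\ D_n\ge Am).
\end{align*}
The first term is at most $CQ/\sqrt n$, by Lemma \ref{LemLocal}. To the $k$-th term of the sum, apply \eqref{ends2} with $b=a+Ak+i$, $0\le i<A$. This gives the bound $CQkq_k/\sqrt n$ if $s\ge0$, because $A\ge B_1$. If $s\le0$, it gives the same bound multiplied by $e^{3A|s|k}$.

The last term is at most $2q_m$, by \eqref{ends1}. In view of \eqref{saddle}, this proves \eqref{compL}, and also \eqref{compU} for $t\le1$. For the upper tail with $t>1$, we instead sum \eqref{ends2} with $k=m$ over $b=a+Am+im$, $i\ge0$. The last term is then at most
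\[
\frac{CQq_m}{s\sqrt n}\cdot\frac{sm\,e^{-(A-B_1)sm}}{1-e^{-sm}}\le\frac{CQq_m}{s\sqrt n}\le C\Theta_n^+(t)q_m,
\]
where we used $xe^{-x}\le1-e^{-x}$.
\end{proof}

\subsection{Proof of Theorems \ref{ThmProx}, \ref{ThmIff}(2) and \ref{ThmNorm}}
We first check \eqref{control} for the functions of interest.

\begin{lemma}\label{LemControl}
\begin{enumerate}
\item For every $B>0$, the function $|\langle f,gv\rangle|$ is controlled by $2B$ and $q_k=e^{-k}+2p_k(B)$.
\item The functions $\|\wt gw\|^{1/r}$, $\|g\|$, $\|gv\|$ and $\rho(g)$ are controlled by some $B$ and $q_k=Ce^{-ck}$, uniformly in the unit vectors $w$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any matrix $h$, the singular value decomposition provides a unit linear form $f_h$ such that $\|hu\|\ge\|h\|\,|\langle f_h,u\rangle|$ for all $u$.

(1) Outside an event of probability $p_k(B)$, we have $\|hG'v\|>e^{-Bk}\|h\|$. Given $G'$, outside an event of probability $p_k(B)$, we have $|\langle f,G''hG'v\rangle|>e^{-Bk}\|hG'v\|$.

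(2) We may take $k$ large and discard events of probability $Ce^{-ck}$. Write $g=G''hG'$ and $Z=\log N(G')+\log N(G'')$. By \eqref{moment} we may assume that $Z\le2B_0k$. Since $\|g\|\ge e^{-Z}\|h\|$, this settles the case of $\|g\|$. By Lemma \ref{LemKnown}(c) we may assume that $|\langle f_{\wt h},\wt G'w\rangle|\ge e^{-k}\|\wt G'\|$. Then
\begin{equation}\label{wbound}
\|\wt gw\|\ge e^{-k-rZ}\|\wt h\|\ge c\,e^{-k-rZ}\|h\|^r,
\end{equation}
which settles the case of $\|\wt gw\|^{1/r}$.

Consider next $\|gv\|$. By complete reducibility there is an equivariant surjection $\pi:\wedge^rV\to\wt V$. The vectors $u\in V$ with $\pi(u\wedge\omega)=0$ for all $\omega\in\wedge^{r-1}V$ form a proper invariant subspace, which must be zero. By compactness, for each $v$ there is a unit $\omega$ with $\|\pi(v\wedge\omega)\|\ge c$. Let $w$ be the unit vector in the direction of $\pi(v\wedge\omega)$. Then $\|\wt gw\|\le C\|gv\|\,\|g\|^{r-1}$. As $\|g\|\le e^Z\|h\|$, inequality \eqref{wbound} gives $\|gv\|\ge c\,e^{-k-2rZ}\|h\|$.

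Finally, Lemma \ref{LemRep} and Gelfand's formula give $\rho(g)^r=\rho(\wt g)\ge|\tr\wt g|/\dim\wt V$. Let $P'$, $P''$ and $Y$ be the matrices $\wt G'$, $\wt G''$ and $\wt h$ divided by their norms. By Lemma \ref{LemKnown}(c) and the singular value decomposition, we may assume that $\|P'-u\otimes\phi\|\le e^{-\alpha k}$, where $u$ and $\phi$ are unit vectors depending only on $G'$. For a fixed unit $w$, we may also assume that $|\langle f_Y,P'w\rangle|\ge e^{-\alpha k/4}$. Then
\[
\|Yu\|\ge|\langle f_Y,u\rangle|\ge e^{-\alpha k/4}-e^{-\alpha k}.
\]
Conditioning on $G'$, we may further assume that $|\langle\phi,P''Yu\rangle|\ge e^{-\alpha k/4}\|Yu\|$. Since $\tr(P''YP')=\langle\phi,P''Yu\rangle+O(e^{-\alpha k})$, we get $|\tr(P''YP')|\ge e^{-\alpha k}$ for large $k$. Hence $\rho(g)^r\ge c\,e^{-\alpha k-rZ}\|h\|^r$.
\end{proof}

Let $F_0(g)=\|\wt gw\|^{1/r}$, so that $\log F_0(G_n)=S_n^w$. For any $F$,
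\begin{equation}\label{symdiff}
\{\pm(X_n-n\lambda_1)\ge\sqrt n\sigma t\}\,\triangle\,\{\pm(S_n^w-n\lambda_1)\ge\sqrt n\sigma t\}
\subset\mathcal E_n^\pm(F,t)\cup\mathcal E_n^\pm(F_0,t).
\end{equation}
If $F$ is controlled with $q_k=Ce^{-ck}$, we take $m=\lfloor n/4\rfloor$ in Proposition \ref{PropComp}. For $c_0$ small enough and $t\le c_0\sqrt n$, both sums are bounded and $e^{t^2}q_m\le C/\sqrt n$. Thus
\begin{equation}\label{expcase}
\bP(\mathcal E_n^\pm(F,t))\le C\frac{1+t}{\sqrt n}\Theta_n^\pm(t),\qquad0\le t\le c_0\sqrt n .
\end{equation}
By Lemma \ref{LemControl}, this applies to $F_0$.

\begin{proof}[Proof of Theorem \ref{ThmNorm}]
Combine Lemma \ref{LemControl}(2), \eqref{symdiff}, \eqref{expcase} and Lemma \ref{LemKnown}(b) with $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmProx}]
Here $\wt V=V$, and we take $w=v$. Lemma \ref{LemKnown}(c) and \eqref{moment} give \ref{A4}, so \eqref{expcase} applies to $F(g)=|\langle f,gv\rangle|$. By \eqref{symdiff}, the expectation in the theorem differs from the one in Lemma \ref{LemKnown}(b) by at most $C\|\varphi\|_\infty(1+t)n^{-1/2}\Theta_n^\pm(t)$.
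\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIff}(2)]
Under \ref{A4}, Lemma \ref{LemControl}(1), \eqref{symdiff}, \eqref{expcase} and Lemma \ref{LemKnown}(b) give both expansions in the sharp form. Conversely, assume that the lower expansion holds. By $(*)$, $\Delta_n^-(c\sqrt n)\le C$ for some small $c$ and all large $n$. By \eqref{saddle},
\[
\sup_{f,v}\bP\big(\log|\langle f,G_nv\rangle|\le(\lambda_1-\sigma c)n\big)\le Ce^{-c^2n/4},
\]
and \ref{A4} follows.
\end{proof}

\section{Proof of non-concentration without proximality}

The remaining theorems follow from the next result.

\begin{proposition}\label{PropNC}
There is $B>0$ with the following properties.
\begin{enumerate}
\item If $\Hnc$ is irreducible on $V$, or if $\mu_K$ has a spectral gap, then $p_n(B)\le Ce^{-cn}$.
\item If $H^\circ$ is semisimple, then $p_n(B)\le Ce^{-cn^{1/3}}$.
\item If \ref{A3} holds, then $p_n(B)\to0$.
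\end{enumerate}
\end{proposition}

\subsection{From hyperplanes to points of Grassmannians}
For subspaces $W,W'$ of the same dimension, let
\[
\theta(W,W')=\max\{\dist(u,W'):u\in W,\ \|u\|=1\},
\]
and put
\[
a_n(B)=\max_{1\le j<d}\ \sup_{\dim W=\dim W'=j}\bP\big(\theta(G_n^{-1}W,W')\le e^{-Bn}\big).
\]

\begin{lemma}\label{LemInd}
For every $B>0$ there is $B'>0$ such that, for $n\ge d^2$ and $l=\lfloor n/d\rfloor$,
\[
p_n(B')\le C\big(a_l(B)+e^{-l}\big)^{2^{1-d}}.
\]
\end{lemma}

\begin{proof}
We begin with a geometric fact. Let $W_1,W_2$ have dimension $j$ and satisfy $\theta(W_1,W_2)>\eta$. Then there is a subspace $W_3$ of dimension $j-1$ such that, for all $u\in V$ and $\delta>0$,
\begin{equation}\label{geom}
\dist(u,W_1)\le\delta\ \text{ and }\ \dist(u,W_2)\le\delta\quad\Longrightarrow\quad\dist(u,W_3)\le3\delta/\eta .
\end{equation}
Indeed, choose a unit vector $e\in W_1$ and a unit form $f$ vanishing on $W_2$ with $f(e)>\eta$. Set $W_3=W_1\cap\ker f$. The orthogonal projection $u_1$ of $u$ on $W_1$ satisfies $|f(u_1)|\le2\delta$, and $u_1-f(u_1)e/f(e)\in W_3$. As $\eta\le1$, this proves \eqref{geom}.

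Now let $\eta=e^{-Bl}$, $\delta_j=e^{-B_0l}(\eta e^{-B_0l}/3)^j$ and
\[
m_j=\sup_{v,\ \dim W=j}\bP\big(\dist(G_{(j+1)l}v,W)\le\delta_j\big),\qquad0\le j<d .
\]
By \eqref{moment}, $m_0\le e^{-l}$. For $j\ge1$, write $G_{(j+1)l}v=G'u$, where $u=G_{jl}v$ and $G'$ is an independent copy of $G_l$. Outside an event of probability $e^{-l}$, the inequality $\dist(G'u,W)\le\delta_j$ implies $\dist(u,G'^{-1}W)\le\delta$, where $\delta=e^{B_0l}\delta_j$.

Let $W_1,W_2$ be independent copies of $G'^{-1}W$, independent of $u$. Conditioning on $u$ and using the Cauchy--Schwarz inequality, we get
\[
\bP(\dist(u,W_1)\le\delta)^2\le\bP\big(\dist(u,W_1)\le\delta,\ \dist(u,W_2)\le\delta\big).
\]
The event $\theta(W_1,W_2)\le\eta$ has probability at most $a_l(B)$. On its complement, we condition on $(W_1,W_2)$ and use \eqref{geom}, noting that $3\delta/\eta=\delta_{j-1}$. Therefore
\[
m_j\le e^{-l}+\big(a_l(B)+m_{j-1}\big)^{1/2}.
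\]
By induction, $m_{d-1}\le C(a_l(B)+e^{-l})^{2^{1-d}}$.

Finally, $|\langle f,u\rangle|=\dist(u,\ker f)$. Since $n-dl<d\le l$, we have $\|G_{n-dl}v\|\ge e^{-B_0l}$ outside an event of probability $e^{-l}$. Conditioning on $G_{n-dl}$ gives
\[
\bP\big(|\langle f,G_nv\rangle|\le e^{-B_0l}\delta_{d-1}\big)\le e^{-l}+m_{d-1},
\]
which proves the lemma.
\end{proof}

\subsection{The non-compact part}
The next lemma is a variant of an expansion property used by Eskin and Margulis \cite{EM04}. We give the proof because $H$ need not be connected or semisimple.

\begin{lemma}\label{LemExp}
Let $U$ be an $H$-invariant subspace of $\wedge^jV$ with no non-zero $\Hnc$-fixed vector. For all unit vectors $u\in U$,
\[
\bP(\|\bar G_nu\|\le3)+\bP(\|\bar G_n^{-1}u\|\le3)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
The matrix $\bar G_n^{-1}$ has the law of the $n$-th step of the walk with increments $\bar g_i^{-1}$. This walk has the same Zariski closure and an exponential moment. It is therefore enough to prove that $\bE\|\bar G_nu\|^{-\delta}\le Ce^{-cn}$ for some $\delta>0$. By complete reducibility we may assume that $U$ is irreducible. The group $H$ has no non-trivial continuous homomorphism to $\R$, so it acts on $U$ with determinant $\pm1$.

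We claim that the first Lyapunov exponent $\lambda_U$ on $U$ is positive. If not, by Furstenberg's criterion \cite{Fur63,Led86}, the group generated by the matrices $\bar g$, $g\in\supp\mu$, preserves a probability measure on $\bP(U)$. Among the subspaces of least dimension charged by this measure, finitely many have maximal mass. A subgroup of finite index preserves one of them, say $U'$. It also preserves the restriction of the measure to $\bP(U')$, which charges no proper subspace. By Furstenberg's lemma \cite{Fur63}, this subgroup is relatively compact in $\mathrm{PGL}(U')$, so it acts by similarities for some scalar product on $U'$. The same is true of its Zariski closure, which contains $\Hnc$. But $\Hnc$ is connected and semisimple without compact factors, so it acts trivially on $U'$. This contradiction proves the claim.

Since $U$ is irreducible, every stationary measure on $\bP(U)$ has exponent $\lambda_U$ \cite{FK83}. Hence $\frac1n\bE\log\|\bar G_nu\|\to\lambda_U$ uniformly in unit vectors $u$, by the Krylov--Bogolyubov argument. Fix $m$ with $\bE\log\|\bar G_mu\|\ge1$ for all such $u$. The inequality $e^{-x}\le1-x+x^2e^{|x|}$ and \ref{A1} give $\bE\|\bar G_mu\|^{-\delta}\le1-\delta/2$ for small $\delta$. Iteration completes the proof.
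\end{proof}

\subsection{The compact part}
The support of $\mu_K$ generates a dense subgroup of $K$. Indeed, the closure of this subgroup is a compact linear group, hence Zariski closed, so its preimage in $H$ is all of $H$. Let $K_\mu$ be the smallest closed normal subgroup of $K$ such that $\mu_K$ is carried by one of its cosets. We use the following theorem of Varj\'u.

\begin{lemma}[{\cite[Theorem 6 and Corollary 7]{Var13}}]\label{LemVarju}
Let $L$ be a compact Lie group with $L^\circ$ semisimple. Let $\eta$ be a probability measure on $L$ such that $(\supp\eta)^{-1}\supp\eta$ generates a dense subgroup. There is $c>0$ such that every Lipschitz function $\psi$ on $L$ with mean zero and $\|\psi\|_2=1$ satisfies
\[
\Big\|\int\psi(g\,\cdot)\,\eta(dg)\Big\|_2\le1-c\log^{-2}(2+\|\psi\|_{\mathrm{Lip}}).
\]
\end{lemma}

The statement in \cite{Var13} has $\psi(g^{-1}\cdot)$ in place of $\psi(g\,\cdot)$. The two forms are equivalent, because $\Sigma^{-1}\Sigma$ and $\Sigma\Sigma^{-1}$ generate conjugate subgroups for any non-empty set $\Sigma$. To apply the lemma we pass to a convolution power.

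\begin{lemma}\label{LemPower}
If $K^\circ$ is semisimple, there are $i\ge1$ and an open subgroup $L$ of $K$ such that $\mu_K^{*i}$ is carried by $L$ and satisfies the hypothesis of Lemma \ref{LemVarju}.
\end{lemma}

\begin{proof}
Let $\Sigma_i=\supp\mu_K^{*i}$ and let $L_i$ be the closed subgroup generated by $\Sigma_i^{-1}\Sigma_i$. Then $L_i\subset L_{i+1}$, and $g^{-1}L_ig\subset L_{i+1}$ for $g\in\Sigma_1$. A closed subsemigroup of a compact group is a group. It follows that the closure $L$ of $\bigcup_iL_i$ is normal in $K$. The quotient $K/L$ is topologically generated by one element, hence abelian, and so $L\supset K^\circ$.

The groups $L_i^\circ$ stabilize to a closed connected subgroup $L'$, which is normal in $K$. For large $i$, the groups $L_i/L'$ are finite subgroups of the compact Lie group $K/L'$. By Jordan's theorem, there is an integer $q$ such that $q$-th powers commute in each of them. By continuity they commute in $K^\circ/L'$, where every element is a $q$-th power. Thus $K^\circ/L'$ is abelian, and hence trivial. Consequently $L_i=L$ for large $i$. Choose such an $i$ divisible by the order of $K/L$; then $\Sigma_i\subset L$.
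\end{proof}

\begin{lemma}\label{LemCompact}
Let $M$ be a closed normal subgroup of $K$. Let $U$ be a finite-dimensional orthogonal representation of $K$ with no non-zero $M^\circ$-fixed vector, and let $b_n$ be the supremum of $\bP(\|\bar G_nu-u'\|\le e^{-n})$ over unit vectors $u,u'\in U$.
\begin{enumerate}
\item If $M=K^\circ$ and $\mu_K$ has a spectral gap, then $b_n\le Ce^{-cn}$.
\item If $M=K^\circ$ is semisimple, then $b_n\le Ce^{-cn^{1/3}}$.
\item If $M=K_\mu$, then $b_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<1/2$. The orbit $M^\circ u$ is connected and has barycentre $0$. It therefore contains points at distance $9\delta i$ from $u$ for all integers $0\le i\le1/(9\delta)$. The balls of radius $4\delta$ around these points are disjoint, and they have equal mass for the invariant probability measure on $Mu$. So every ball of radius $2\delta$ in $U$ has mass at most $9\delta$.

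Define on $K$ the functions
\[
\psi(g)=\max\{0,\,2-\|gu-u'\|/\delta\},\qquad\psi_0(g)=\int_M\psi(gh)\,dh,\qquad\psi_1=\psi-\psi_0 .
\]
Then $0\le\psi_0\le18\delta$, and $\psi_1$ is orthogonal to $L^2(K/M)$. For a bi-invariant metric, all the functions $T^n\psi_1$ have Lipschitz norm at most $C/\delta$. With $D=\dim K$, the ball of radius $\delta^2$ around the identity has Haar measure at least $c\delta^{2D}$. Averaging $T^n\psi_1$ over this ball, we obtain
\begin{equation}\label{smooth}
\bP(\|\bar G_nu-u'\|\le\delta)\le T^n\psi(1)\le C\delta+C\delta^{-D}\|T^n\psi_1\|_2 .
\end{equation}

(1) Here $\|T^n\psi_1\|_2\le Ce^{-cn}$. Take $\delta=e^{-c'n}$ with $c'$ small.

(2) The supremum over $u,u'$ of the left side of \eqref{smooth} is non-increasing in $n$. By Lemma \ref{LemPower}, we may therefore replace $(K,\mu_K)$ by $(L,\mu_K^{*i})$. As long as $\|T^n\psi_1\|_2\ge\delta^{D+1}$, Lemma \ref{LemVarju} shows that one more application of $T$ multiplies this norm by at most $1-c\log^{-2}(1/\delta)$. Hence $\|T^n\psi_1\|_2\le\delta^{D+1}$ once $n\ge C\log^3(1/\delta)$. Take $\delta=e^{-c'n^{1/3}}$.

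(3) We use the classical argument behind the Kawada--It\^o theorem. Let $\pi$ be an irreducible unitary representation of $K$, and suppose that $\int\pi\,d\mu_K$ has an eigenvalue $z$ of modulus $1$, with eigenvector $e$. By strict convexity, $\pi(g)e=ze$ for all $g\in\supp\mu_K$. Then $\pi$ is one-dimensional and constant on $\supp\mu_K$, so it is trivial on $K_\mu$. By the Peter--Weyl theorem, it follows that $T^n\to0$ strongly on the orthogonal complement of $L^2(K/K_\mu)$. For fixed $\delta$, the functions $\psi_1$ form a compact subset of this space as $u,u'$ vary. Hence $\limsup_nb_n\le C\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{PropNC}}
Let $1\le j<d$ and let $M$ be a closed normal subgroup of $K$. There is an $H$-invariant decomposition
\[
\wedge^jV=U_0\oplus U_1\oplus U_2,
\]
where $U_0\oplus U_1$ is the space of $\Hnc$-fixed vectors and $U_0$ is its subspace of $M^\circ$-fixed vectors. We use a $K$-invariant scalar product on $U_1$. In each case we choose $M$ so that $U_0$ contains no non-zero decomposable vector.
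\begin{itemize}
\item If $\Hnc$ is irreducible on $V$, take $M=\{1\}$. Then $U_1=0$, and a decomposable vector in $U_0$ would define an $\Hnc$-invariant subspace of $V$.
\item If $\mu_K$ has a spectral gap, or if $H^\circ$ is semisimple, take $M=K^\circ$. A decomposable vector in $U_0$ would define an $H^\circ$-invariant subspace. Note that $K^\circ$ is semisimple when $H^\circ$ is.
\item Under \ref{A3}, take $M=K_\mu$. The image of $\Gamma_\mu^0$ in $K$ lies in $M$. So a decomposable vector in $U_0$ would define a subspace with finite $\Gamma_\mu^0$-orbit.
\end{itemize}
Let $b_n$ be the quantity of Lemma \ref{LemCompact} for $U_1$, maximized over $j$, with $b_n=0$ if all the spaces $U_1$ vanish. By Lemmas \ref{LemInd} and \ref{LemCompact}, it suffices to find $B$ such that
\begin{equation}\label{goal}
a_n(B)\le2b_n+Ce^{-cn}.
\end{equation}

Let $W,W'$ have dimension $j$, and let $w,w'\in\wedge^jV$ be unit decomposable vectors representing them. By compactness of the Grassmannian, there is $i\in\{1,2\}$ such that the component $w_i$ of $w$ in $U_i$ has norm at least $c$. Put $u=w_i/\|w_i\|$, and choose a unit vector $u'\in U_i$ such that the component of $w'$ in $U_i$ lies in $\R u'$. These choices are not random.

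Let $g=\bar G_n^{-1}$ and $B_2=2dB_0$. By \eqref{moment}, outside an event of probability $e^{-n}$, both $g$ and $g^{-1}$ have norm at most $e^{B_2n}$ on $\wedge^jV$. Take $B=2B_2+2$, and suppose that $\theta(gW,W')\le e^{-Bn}$. Expressing $\langle gw,w'\rangle/\|gw\|$ through the principal angles between $gW$ and $W'$, we get $\|gw\pm\|gw\|w'\|\le Ce^{-Bn}\|gw\|$ for one choice of sign. We project this inequality on $U_i$ and then apply $g^{-1}$. This gives a real number $\tau$ such that, for large $n$,
\begin{equation}\label{line}
\|gu-\tau u'\|\le\tfrac12e^{-n},\qquad\|u-\tau g^{-1}u'\|\le\tfrac12e^{-n}.
\end{equation}

If $i=1$, then $g$ is an isometry of $U_1$. So \eqref{line} implies $\|\bar G_nu'\pm u\|\le e^{-n}$ for one choice of sign. This has probability at most $2b_n$.

If $i=2$, then \eqref{line} is incompatible with having both $\|gu\|>3$ and $\|g^{-1}u'\|>3$. Indeed, the first inequality in \eqref{line} would give $|\tau|\ge2$, and the second would give $|\tau|\le2/3$. By Lemma \ref{LemExp}, \eqref{line} therefore has probability at most $Ce^{-cn}$. This proves \eqref{goal}. \qed

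\subsection{Proof of Theorems \ref{ThmIff}(1) and \ref{ThmGeo}}
Take $F(g)=|\langle f,gv\rangle|$. By Lemma \ref{LemControl}(1), it is controlled with $q_k=e^{-k}+2p_k(B)$. By \eqref{symdiff}, \eqref{expcase} for $F_0$, and Lemma \ref{LemKnown}(b),
\begin{equation}\label{reduce}
\Delta_n^\pm(t)\le C\frac{1+t}{\sqrt n}+\sup_{f,v}\frac{\bP(\mathcal E_n^\pm(F,t))}{\Theta_n^\pm(t)},\qquad0\le t\le c\sqrt n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmIff}(1)]
Under \ref{A3}, Proposition \ref{PropNC} gives $q_m\to0$. Insert \eqref{compU} in \eqref{reduce}, let $n\to\infty$ with $m$ fixed, and then let $m\to\infty$. This proves the upper expansion.

Conversely, suppose that $\Gamma_\mu^0$ preserves a union $\mathcal W$ of $q$ proper non-zero subspaces. Then $G_n\mathcal W$ is almost surely equal to a non-random union of $q$ proper subspaces. Choose $v\in\mathcal W$, and unit forms $f_1,\dots,f_q$ vanishing respectively on these subspaces. Almost surely, one of the numbers $\langle f_i,G_nv\rangle$ is zero. By Theorem \ref{ThmNorm},
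\[
\sum_{i=1}^q\bP\big(\log|\langle f_i,G_nv\rangle|\ge n\lambda_1\big)\le(q-1)\bP(R_n\ge n\lambda_1)\longrightarrow\frac{q-1}2 .
\]
Since $\Theta_n^+(0)=1/2$, we get $\liminf_n\Delta_n^+(0)\ge1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeo}]
Part (1) follows from Proposition \ref{PropNC}(1) and Theorem \ref{ThmIff}(2). In part (2) we have $q_k\le Ce^{-ck^{1/3}}$. For the upper tail, use \eqref{reduce} and \eqref{compU} with $m=\lfloor n/4\rfloor$. For the lower tail, let $t\le c_0n^{1/10}$ and use \eqref{compL} with $m=\lfloor n^{3/5}\rfloor$. For $k\le m$ we have $kt/\sqrt n\le c_0k^{1/3}$, so the sum is bounded when $c_0$ is small. Moreover $e^{t^2}q_m\le Ce^{(c_0^2-c)n^{1/5}}\le C/\sqrt n$. This proves (2). Finally, \eqref{regul} follows from \eqref{ends1} with $\lfloor k/A\rfloor$ in place of $k$.
\end{proof}

\subsection{Proof of Proposition \ref{PropEx}}
In all three cases \ref{A1} and \ref{A2} hold and $\Lambda(s)=s^2/2$. Thus $\lambda_1=0$, $\sigma=1$ and $\zeta=0$. Moreover,
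\[
\log|\langle f,G_nv\rangle|=\sqrt n\,\mathcal N+Y_n,\qquad Y_n=\log|\langle f,O_n\cdots O_1v\rangle|\le0,
\]
where $\mathcal N$ is standard normal and independent of $Y_n$.

(1) The probability $\bP(Y_n\le-1)$ is a positive constant. Shifting $t$ by $n^{-1/2}$ in either direction changes $1-\Phi(t)$ by a relative amount of at least $c(1+t)/\sqrt n$ when $t\le\sqrt n$. Since $Y_n\le0$, both lower bounds follow.

(2) The group $\Gamma_\mu^0$ contains the rotation by $2\theta$, so \ref{A3} holds. If $f(v)=0$, then $Y_n=\log|\sin(\theta Z_n)|$, where $Z_n$ is a simple random walk on $\mathbb Z$. For even $n$ we have $\bP(Y_n=-\infty)\ge c/\sqrt n$. Hence \ref{A4} fails, and so does the lower expansion.

Next put $P_n(\theta)=\bP(|\sin(\theta Z_n)|<e^{-\sqrt n})$. Then
\[
\Delta_n^+(0)\ge(2\Phi(1)-1)P_n(\theta)\ge P_n(\theta)/2 .
\]
If $\theta=\pi p/q$ and $n$ is even, then
\[
P_n(\theta)\ge\bP(q\text{ divides }Z_n)=\frac1q\sum_{i=0}^{q-1}\cos^n(2\pi i/q)\ge\frac1q .
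\]
So for each $n_0$, the open set $\bigcup_{n\ge n_0}\{\theta:P_n(\theta)>2\ee_n\}$ contains $\pi\mathbb Q$. By Baire's theorem, some $\theta\notin\pi\mathbb Q$ belongs to all these sets.

(3) Here $\Hnc$ is trivial, $K\simeq\SO(3)$ and $\mu_K=\mu_0$. If $\mu_0$ has a spectral gap, Theorem \ref{ThmGeo} gives the lower expansion. Conversely, the lower expansion implies \ref{A4}. Since $\bP(\mathcal N\le0)=1/2$, we get
\begin{equation}\label{dioph}
\sup_{f,v}\mu_0^{*n}\{O:|\langle f,Ov\rangle|\le e^{-Bn}\}\le Ce^{-cn}.
\end{equation}
A proper closed subgroup $L$ of $\SO(3)$ preserves a line or has order at most $60$. In either case it has an orbit with at most $60$ points on the unit sphere. Hence, for large $n$, the $e^{-2Bn}$-neighbourhood of $L$ is covered by $60$ sets of the form appearing in \eqref{dioph}. Its $\mu_0^{*n}$-measure is therefore exponentially small, uniformly in $L$. This is the \emph{almost Diophantine} property. By Benoist and de Saxc\'e \cite[Theorem 1.1]{BdS16}, on a connected compact simple Lie group it is equivalent to a spectral gap. \qed

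\end{document}
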